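\documentclass[journal,twocolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\mypar}[1]{{\bf #1.}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Signal Processing on Graphs:\\ Stability at the Nyquist Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph signal of bandwidth $K$ is determined by $K$ suitable samples, but the recovery can amplify noise by a factor that grows with the graph. Classical signal processing avoids this by allowing a narrow transition band. We prove that the same remedy works on every vertex-transitive graph, for arbitrary bands. Given bands that occupy fractions $\sin^2\alpha<\sin^2\beta$ of the spectrum, a single set of vertices both samples the first and interpolates the second, with constants at least $\sin((\beta-\alpha)/2)$. Nothing else about the graph or the bands enters the bound. It follows that every pair of complementary filters with a transition band can be critically sampled, with a condition number independent of the size of the graph. We also split the vertices into stable sampling sets, or into stable interpolation sets, whenever a dimension count allows it with strict inequality. For irregular graphs, we obtain the sampling partition after a change of vertex weights. For exponentials on any measurable set $\Omega$ of the torus, the results give the Feichtinger property with $\lfloor 1/|\Omega|\rfloor+1$ pieces, which is optimal.
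\end{abstract}

\section{Introduction}
Classical sampling theory does more than identify a signal from its samples. If the interpolation kernel may roll off over a transition band, then the samples form a stable system of coordinates: they determine every signal in the passband, and they can be prescribed freely. Wavelets and critically sampled filter banks rest on these two properties.

On graphs~\cite{Pes}, the algebraic part of this picture is understood. Chen, Varma, Sandryhaila and Kova\v{c}evi\'c~\cite{CVSK} showed that a band of dimension $K$ on $N$ vertices is recovered from any $K$ independent rows of its basis. They proposed choosing the rows with the largest minimum singular value, and they built filter banks from such choices. Stability is the difficulty. The classical bound on the noise amplification of the best choice is $\sqrt{K(N-K)+1}$~\cite{GTZ}. The conjectured improvement to $\sqrt N$ for real bands is open~\cite{Sun}, and it would still grow with the graph.

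Two one-sided remedies are known. Slightly more than $K$ vertices can sample a band stably~\cite{BSS}, and slightly fewer than $K$ can interpolate it stably~\cite{SS,MSS3}. These arguments produce different sets. The first has redundant samples, and the second does not determine the signal. Critical sampling needs one set with both properties.

Filter banks on graphs meet the same obstacle. Orthogonal designs are available for bipartite graphs~\cite{NO}, spline-like designs for circulant graphs~\cite{EFAR}, and other designs after the inner product and the Fourier basis are changed~\cite{PGOC}. For ideal filters on any undirected graph, the vertices can be split into uniqueness sets~\cite{LJS}, but this carries no bound on the condition number that is independent of $N$.

In this paper, we remove the obstacle for all vertex-transitive graphs, directed or undirected. This class contains the cycles, tori, circulant graphs, hypercubes and all other Cayley graphs. The bands may be arbitrarily fragmented, and the transition band may be arbitrarily narrow.

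The proofs use the interlacing method of Marcus, Spielman and Srivastava~\cite{MSS2}, which reduces each problem to locating a root of an expected characteristic polynomial. The usual barrier estimate of that root loses a constant factor in density, which is too much here. We replace it with a differential inequality. Real stability gives a correlation inequality at one vertex, and symmetry expresses all its terms through the logarithmic derivative of the polynomial. Csikv\'ari~\cite{Csi} combined transitivity with a local correlation inequality in a similar way to count matchings.

\mypar{Contributions} We prove the following.
\begin{itemize}
\item A theorem on simultaneous sampling and interpolation, valid for any gap between the two bandwidths (Theorem~\ref{thm:main}).
\item Partitions of the vertex set into stable sampling sets and into stable interpolation sets, up to the thresholds set by dimension (Theorems~\ref{thm:samp} and~\ref{thm:int}), with a weighted version for all graphs (Theorem~\ref{thm:gen}).
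\item Critically sampled two-channel filter banks with arbitrarily sharp filters and a condition number independent of $N$ (Theorem~\ref{thm:fb}).
\end{itemize}

\mypar{Outline of the paper} Section~\ref{sec:pre} fixes notation and lists the cited tools. Section~\ref{sec:main} proves the sampling theorem. Section~\ref{sec:part} treats partitions and irregular graphs. Section~\ref{sec:rel} turns to discrete-time signals, paving and filter banks, and Section~\ref{sec:con} records what remains open.

\section{Graph Signals and Stable Polynomials}\label{sec:pre}

\subsection{Graph Shift \& Bands}
A graph on $N$ vertices is given by its shift $A\in\C^{N\times N}$, and a signal is a vector in $\C^N$. A \emph{band} is a subspace $W$ spanned by graph Fourier basis vectors. For a subspace of dimension $K$, we write $V$ for an $N\times K$ matrix whose columns are an orthonormal basis, $v_i^*$ for its $i$th row, and $P=VV^*$.

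\begin{defn}
A family of subspaces of $\C^N$ is \emph{homogeneous} if each of them is invariant under one and the same transitive group of permutations of the vertices.
\end{defn}

Automorphisms of a graph commute with $A$. Hence, on a vertex-transitive graph, any family of sums of generalized eigenspaces is homogeneous. On a Cayley graph of an abelian group, the spans of arbitrary sets of characters are homogeneous, even if they split eigenspaces. Adding orthogonal complements to a family preserves homogeneity.

\subsection{Sampling \& Interpolation}
For a set $S$ of vertices, the sampling operator $\Psi_S:\C^N\to\C^S$ keeps the coordinates in $S$.

\begin{defn}
The \emph{sampling constant} and the \emph{interpolation constant} of $S$ for $W$ are
\begin{align*}
s(S,W)&=\min\{\|\Psi_Sx\|: x\in W,\ \|x\|=1\},\\
\iota(S,W)&=\min\{\|P\Psi_S^*c\|: c\in\C^S,\ \|c\|=1\}.
\end{align*}
A minimum over the empty set is taken to be $1$.
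\end{defn}

Least-squares recovery of $x\in W$ amplifies noise by $1/s(S,W)$. Any data $c\in\C^S$ are the samples of some $x\in W$ with $\|x\|\le\|c\|/\iota(S,W)$. The two notions are dual:
\begin{equation}\label{eq:dual}
\iota(S,W)^2=1-\|\Psi_S(I-P)\|^2=s(S^c,W^\perp)^2 .
\end{equation}

\begin{table}[h]
\footnotesize\centering
\begin{tabular}{@{}ll@{}}
\toprule
{\bf Symbol} & {\bf Meaning}\\ \midrule
$W_j$, $K_j$ & a subspace and its dimension\\
$V_j$, $v_{j,i}^*$ & its orthonormal basis and the $i$th row\\
$\Psi_S$, $\Phi$ & sampling and interpolation operators\\
$s$, $\iota$ & sampling and interpolation constants\\
$\partial_i$ & derivative with respect to $z_i$\\
\bottomrule
\end{tabular}
\caption{Notation.}
\end{table}

\subsection{Stable Polynomials}
A real polynomial is \emph{stable} if it has no zero with all variables in the open upper half-plane. We also count the zero polynomial as stable. We use four standard facts.

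(F1)~\cite{Wag,MSS2} The polynomial $\det(V^*\diag(z)V)=\sum_{|I|=K}|\det V_I|^2\prod_{i\in I}z_i$ is stable, where $V_I$ consists of the rows in $I$. Stability is preserved by products and by substituting real numbers for variables. It is also preserved by the operators $1+\sum_l c_l\partial_l$, when the real numbers $c_l$ have a common sign.

(F2)~\cite{Wag} If $F_0+F_1y+F_2u+F_3yu$ is stable, then $F_0F_3\le F_1F_2$. A stable univariate polynomial $q$ is real-rooted, so if its degree is at most $r$, then $qq''\le(1-1/r)(q')^2$ on the real line.

(F3)~\cite{MSS2,MSS3} Let $\xi_1,\dots,\xi_N\in\C^D$ be independent, finitely supported random vectors, and put $X=\sum_i\xi_i\xi_i^*$. Then $\E\det(xI-X)$ is real-rooted. In some outcome, $\lambda_{\min}(X)$ is at least its smallest root. In some outcome, $\lambda_{\max}(X)$ is at most its largest root. With $B_i=\E\,\xi_i\xi_i^*$ and $B=\sum_iB_i$,
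\begin{equation}\label{eq:mixed}
\E\det(zB\pm X)=\prod_i(1\pm\partial_i)\det\Big(\sum_iz_iB_i\Big)\Big|_{z_i=z}.
\end{equation}

(F4)~\cite{MSS2,Tao} If a stable polynomial $F$ is positive on an orthant $\{w\ge w_0\}$, then each partial derivative of $\log F$ is nonincreasing in each coordinate there. If $Q(\zeta,w)$ is stable and its leading coefficient in $\zeta$ does not vanish on the orthant, then its ordered roots in $\zeta$ are nonincreasing in each coordinate of $w$.

\section{Stable Sampling on Graphs}\label{sec:main}

\subsection{Sampling Theorem}
A set that samples $W_1$ has at least $K_1$ elements, and a set that interpolates $W_2$ has at most $K_2$. Thus $K_1\le K_2$ is necessary for one set to do both. Strict inequality is sufficient, with explicit constants. The subspaces need not be nested.

\begin{theorem}\label{thm:main}
Let $W_1,W_2$ be homogeneous, with
\[
K_1/N=\sin^2\alpha,\quad K_2/N=\sin^2\beta,\quad 0\le\alpha<\beta\le\pi/2 .
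\]
For any $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=\beta-\alpha$, there is a set $S$ such that
\[
s(S,W_1)\ge\sin\theta_1,\qquad \iota(S,W_2)\ge\sin\theta_2 .
\]
\end{theorem}

These are the limiting constants for Haar-distributed subspaces and a set $S$ of density $\sin^2(\alpha+\theta_1)$~\cite{Wac}. The theorem attains them for every homogeneous pair, at every finite $N$. The main step is a zero-free interval for the intersection of two independent volume samples.

\begin{lemma}\label{lem:zero}
Let $U_1,U_2$ be orthonormal bases of two homogeneous subspaces of dimensions $aN\ge1$ and $bN\ge1$, where $\delta=1-a-b>0$. Put
\[
F(t)=\sum_{|I|=aN,\ |J|=bN}|\det (U_1)_I|^2\,|\det (U_2)_J|^2\,t^{|I\cap J|}
\]
and $\lambda=\big(\sqrt{a(1-b)}+\sqrt{b(1-a)}\big)^2$. Then $F(t)>0$ for all $t\ge1-1/\lambda$.
\end{lemma}

\begin{proof}
Clearly $F(t)>0$ for $t>0$. Fix $t<1$ and a vertex $i$. Write $F=F_0+F_1+F_2+tF_3$, according to whether $i$ lies in neither set, only in $I$, only in $J$, or in both.

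Start from the stable polynomial
\[
\det(U_1^*\diag(y)U_1)\,\det(U_2^*\diag(u)U_2).
\]
Put $c=\sqrt{1-t}$. For every $l\ne i$, apply $1+c(\partial_{y_l}+\partial_{u_l})$ and then set $y_l=u_l=1-c$. This sends the monomials $1,y_l,u_l,y_lu_l$ to $1,1,1,t$. The result is therefore $F_0+F_1y_i+F_2u_i+F_3y_iu_i$. By (F1) and (F2),
\begin{equation}\label{eq:ray}
F_0F_3\le F_1F_2 .
\end{equation}

The weights $|\det (U_j)_I|^2$ are principal minors of invariant projections. So $F_0,\dots,F_3$ do not depend on $i$. Summing over $i$ gives
\[
NF_3=F',\qquad F_1+tF_3=aF,\qquad F_2+tF_3=bF .
\]
Where $F\neq0$, put $g=F'/(NF)$. Then \eqref{eq:ray} reads
\begin{equation}\label{eq:ode}
(\delta+tg)\,g\le(a-tg)(b-tg).
\end{equation}

For $0<t<1$, we have $g\ge0$, and the two factors on the right lie in $[0,1]$. Hence $g\le1/\delta$. Thus $\log F$ is Lipschitz on $(0,1)$, and $F(0)>0$.

If $F$ has no negative zero, we are done. Otherwise let $-\tau_0$ be the largest one. As $t$ decreases from $0$ to $-\tau_0$, the continuous function $-tg(t)$ goes from $0$ to $+\infty$. So it takes any given value $d>0$ at some $t=-\tau$ with $0<\tau<\tau_0$. There \eqref{eq:ode} becomes $d(\delta-d)\le\tau(a+d)(b+d)$, that is,
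\[
1+\tau\ge\frac{ab+d}{(a+d)(b+d)} .
\]
Put $z=\sqrt{ab(1-a)(1-b)}$ and choose $d=z-ab$, which is positive because $\delta>0$. Then
\[
(a+d)(b+d)=\big(z+a(1-b)\big)\big(z+b(1-a)\big)=z\lambda .
\]
Hence $1+\tau_0>1/\lambda$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K_1=0$, take $S$ empty. If $K_2=N$, take all vertices. Otherwise let $U_1,U_2$ be orthonormal bases of $W_1$ and $W_2^\perp$, with rows $u_{1,i}^*$ and $u_{2,i}^*$. In Lemma~\ref{lem:zero} we have $a=\sin^2\alpha$ and $b=\cos^2\beta$. So $\lambda=\cos^2\theta$, where $\theta=\beta-\alpha<\pi/2$.

Put $c_j=\sin^2\theta_j$ and
\[
p_1=\frac{\sin\theta_1\cos\theta_2}{\sin\theta},\qquad
p_2=\frac{\cos\theta_1\sin\theta_2}{\sin\theta}.
\]
Then $p_1+p_2=1$, and
\begin{equation}\label{eq:p}
1-\frac{c_1}{p_1}=\cos\theta\,\frac{\cos\theta_1}{\cos\theta_2},\qquad
1-\frac{c_2}{p_2}=\cos\theta\,\frac{\cos\theta_2}{\cos\theta_1}.
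\end{equation}
Place each vertex in $S$ independently with probability $p_1$, and let $\chi_i$ indicate that $i\in S$. Define
\[
\xi_i=\begin{cases}(u_{1,i}/\sqrt{c_1},\ 0),& i\in S,\\ (0,\ u_{2,i}/\sqrt{c_2}),& i\notin S,\end{cases}
\]
and $X=\sum_i\xi_i\xi_i^*$. Up to a positive constant, $\det(X-xI)$ equals
\[
\det\!\big(U_1^*\diag(\chi-xc_1)U_1\big)\det\!\big(U_2^*\diag(1-\chi-xc_2)U_2\big).
\]
Expand both factors by the Cauchy--Binet formula and take expectations. A vertex only in $I$ contributes $p_1-xc_1$. A vertex only in $J$ contributes $p_2-xc_2$. A vertex in both contributes the product of these two numbers minus $p_1p_2$. For $x\le1$ both numbers are positive by \eqref{eq:p}, and the expectation is
\[
(p_1-xc_1)^{aN}(p_2-xc_2)^{bN}F(t),
\]
where
\[
t=1-\frac1{(1-xc_1/p_1)(1-xc_2/p_2)}\ge1-\frac1{\cos^2\theta}.
\]
By Lemma~\ref{lem:zero}, $\E\det(X-xI)$ has no root $x\le1$. By (F3), some outcome has $X\succeq I$. The two diagonal blocks of this inequality say that $s(S,W_1)^2\ge c_1$ and $s(S^c,W_2^\perp)^2\ge c_2$. Now apply \eqref{eq:dual}.
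\end{proof}

\subsection{A Critically Sampled Signal Space}
For nested bands, Theorem~\ref{thm:main} gives the graph counterpart of interpolation by a kernel with roll-off.

\begin{corollary}\label{cor:phi}
Let $W_1\subsetneq W_2$ be homogeneous. There are a set $S$ and a linear map $\Phi:\C^S\to W_2$ such that $\Psi_S\Phi=I$, $\Phi\Psi_Sx=x$ for all $x\in W_1$, and
\[
\|\Phi\|\le\frac{\sqrt2}{\sin((\beta-\alpha)/2)}\le\frac{2\sqrt{2N}}{\sqrt{K_2}-\sqrt{K_1}} .
\]
\end{corollary}

\begin{proof}
Take $\theta_1=\theta_2=(\beta-\alpha)/2$. Let $R$ and $J$ be the pseudoinverses of the restrictions of $\Psi_S$ to $W_1$ and to $W_2$. Both have norm at most $1/\sin\theta_1$. Moreover, $\Psi_SJ=I$, and $\Psi_SR$ is the orthogonal projection onto $\Psi_SW_1$. Put $\Phi=R+J(I-\Psi_SR)$. The two identities follow at once. The two summands act on orthogonal subspaces of $\C^S$, which gives the first bound. The second follows from $\sin\beta-\sin\alpha\le2\sin((\beta-\alpha)/2)$.
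\end{proof}

The range $W$ of $\Phi$ satisfies $W_1\subseteq W\subseteq W_2$, and its dimension is exactly $|S|$. If $K_2\ge(1+\epsilon)K_1$ with $0<\epsilon\le1$, then
\[
\|\Phi\|\le\frac{12}{\epsilon}\sqrt{N/K_2}.
\]
The factor $\sqrt{N/K_2}$ is unavoidable for nonempty $S$. Indeed, the projection onto $W_2$ has constant diagonal $K_2/N$, so a signal in $W_2$ with an entry equal to $1$ has at least this norm.

\subsection{Example}
Take any circulant graph. Let $W_1$ be spanned by any $40\%$ of the Fourier vectors, and let $W_2$ be spanned by these and any further $20\%$. Corollary~\ref{cor:phi} gives $\|\Phi\|<14.1$ for every $N$. The maximum-volume bound for $W_1$ alone is about $0.49N$.

Some gap is needed. On the complete graph, let $W_1=W_2$ be the signals with zero sum. A set that samples and interpolates this band omits exactly one vertex, and its sampling constant is $1/\sqrt N$.

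\section{Partitioning the Vertex Set}\label{sec:part}
A bank with several channels assigns each vertex to one channel. We first construct stable assignments for homogeneous bands, and then treat arbitrary graphs.

\subsection{Vertex-Transitive Graphs}
The following lemma plays the role of \eqref{eq:ode}.

\begin{lemma}\label{lem:loop}
Let $G(z_1,\dots,z_N)$ be stable, homogeneous of degree $D$, of degree at most $r$ in each variable, and invariant under a transitive permutation group. For real $c$, put
\[
f(z)=\prod_i(1+c\,\partial_i)G\,\Big|_{z_1=\dots=z_N=z}.
\]
At a real $z$ with $f(z)\ne0$, let $g=f'/(Nf)$ and $\pi=D/N-zg$. Then
\begin{equation}\label{eq:loop}
(1-\pi)(cg-\pi)\le(1-1/r)\,\pi^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$. Apply $1+c\,\partial_l$ to $G$ and set $z_l=z$, for all $l\ne i$. This gives a stable polynomial $q$ in $z_i$, and by symmetry $q$ does not depend on $i$. Evaluating $q$ and its derivatives at $z$, we have $f=q+cq'$ and $f'=N(q'+cq'')$.

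The polynomial $\prod_l(1+c_l\partial_l)G$ is homogeneous of degree $D$ jointly in the $z_l$ and the $c_l$. Euler's identity gives $Ncq'+zf'=Df$. Hence
\[
\pi=cq'/f,\qquad 1-\pi=q/f,\qquad cg-\pi=c^2q''/f,
\]
and \eqref{eq:loop} follows from (F2).
\end{proof}

\subsubsection{Disjoint Sampling Sets}
Disjoint sampling sets can exist only if the bandwidths add up to at most $N$.

\begin{theorem}\label{thm:samp}
Let $W_1,\dots,W_M$ be homogeneous, with $0<\rho=\sum_jK_j/N<1$. Let $p_j>0$ and $\sum_jp_j=1$. There is a partition $S_1,\dots,S_M$ of the vertices with
\[
s(S_j,W_j)^2\ge p_j\,(1-\sqrt\rho)^2\quad\text{for all } j .
\]
\end{theorem}

\begin{proof}
Assign vertex $i$ to $S_j$ with probability $p_j$, independently. In that case let $\xi_i$ be $v_{j,i}/\sqrt{p_j}$, placed in the $j$th block of $\bigoplus_j\C^{K_j}$. Then $B=I$. By \eqref{eq:mixed}, $f(z)=\E\det(zI+X)$ is the polynomial of Lemma~\ref{lem:loop} for
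\[
c=1,\qquad G=\prod_j\det(V_j^*\diag(z)V_j).
\]
Inequality \eqref{eq:loop} implies
\[
(1-\pi)g\le\pi,\qquad \pi=\rho-zg .
\]
Let $z_0\le0$ be the largest root of $f$. Then $g>0$ for $z>z_0$, and $g\to\infty$ as $z\downarrow z_0$. For $z>0$ we have $\pi\le\rho$, and so $g\le\rho/(1-\rho)$. Therefore $z_0<0$.

As $z$ decreases from $0$ to $z_0$, $\pi$ goes from $\rho$ to $+\infty$. It equals $\sqrt\rho$ at some $z=-x$ with $0<x<-z_0$. There $g=(\sqrt\rho-\rho)/x$, and the inequality gives $x\ge(1-\sqrt\rho)^2$. By (F3), some outcome has $X\succeq(1-\sqrt\rho)^2I$, which is the claim.
\end{proof}

With $p_j=K_j/(\rho N)$, every channel has $(N/K_j)\,s(S_j,W_j)^2\ge(1-\sqrt\rho)^2$. This bound does not depend on the number of channels.

\subsubsection{Disjoint Interpolation Sets}
Splitting the vertices into $r$ interpolation sets is the graph counterpart of a polyphase decomposition. It requires $rK\ge N$.

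\begin{theorem}\label{thm:int}
Let $W$ be homogeneous, with $K/N=\sin^2\beta$. Let $r\ge2$ be an integer with $1/r=\sin^2\gamma$, where $0<\gamma<\beta\le\pi/2$. There is a partition $S_1,\dots,S_r$ of the vertices with
\[
\iota(S_j,W)\ge\sin(\beta-\gamma)\quad\text{for all } j .
\]
\end{theorem}

\begin{proof}
We may assume $a=\cos^2\beta>0$. Let $U$ be an orthonormal basis of $W^\perp$, with rows $u_i^*$. Assign each vertex $i$ to a uniformly random $S_j$, independently, and let $\xi_i$ be $u_i$ placed in the $j$th of $r$ blocks. By \eqref{eq:dual}, $\min_j\iota(S_j,W)^2=1-\lambda_{\max}(X)$.

By \eqref{eq:mixed} and a rescaling, $f(z)=\E\det(zI-X)$ is the polynomial of Lemma~\ref{lem:loop} for
\[
c=-1/r,\qquad G=\det(U^*\diag(z)U)^r .
\]
Its largest root $z_0$ is positive. Put $m=-\pi=zg-ra$. As $z$ decreases from $\infty$ to $z_0$, $m$ goes from $0$ to $+\infty$. At a point where $m>0$, inequality \eqref{eq:loop} gives $g\ge m(m+r)/(1+m)$. Since $z=(m+ra)/g$, we obtain for every $m>0$
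\[
z_0\le\frac{(m+ra)(1+m)}{m(m+r)}=1+\frac am-\frac{(r-1)(1-a)}{m+r}.
\]
Put $b=\sqrt{(r-1)(1-a)}$. Then $b>\sqrt a$, because $\gamma<\beta$. The choice $m=r\sqrt a/(b-\sqrt a)$ gives
\[
z_0\le1-(b-\sqrt a)^2/r=1-\sin^2(\beta-\gamma).
\]
Now apply (F3).
\end{proof}

\subsection{Irregular Graphs}
Without symmetry, the bandwidth is replaced by its local version $\|v_{j,i}\|^2$. Vertex weights can then restore the balance that symmetry provided.

\begin{theorem}\label{thm:gen}
Let $W_1,\dots,W_M$ be arbitrary nonzero subspaces, and let $\delta>0$. Suppose that
\[
\ell_i:=\sum_j\|v_{j,i}\|^2\le1-\delta\quad\text{at every vertex } i .
\]
Let $p_j>0$ and $\sum_jp_j=1$. There are weights $\omega_i>0$ and a partition $S_1,\dots,S_M$ such that, for all $j$ and all $x\in W_j$,
\[
\sum_{i\in S_j}\omega_i|x_i|^2\ge\frac{p_j\delta^2}{9}\sum_{i=1}^N\omega_i|x_i|^2 .
\]
\end{theorem}

\begin{proof}
Put $\eta=\sqrt{8/9}\,\delta$, $D=\sum_jK_j$, and
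\[
G(z)=\prod_j\det\big(V_j^*\diag(\omega_iz_i)V_j\big).
\]

\emph{Step 1: the weights.} Let $r_j(T)$ be the rank of the rows of $V_j$ in $T$. A squarefree monomial $z^T$ occurs in $G$ exactly when $T$ is a disjoint union of $M$ sets, the $j$th of which indexes a basis of the rows of $V_j$. We have
\[
\ell_i\le1,\qquad \sum_{i\in T}\ell_i\le\sum_jr_j(T),\qquad \sum_i\ell_i=D .
\]
By the matroid union theorem and the description of the base polytope~\cite{Sch}, $\ell$ lies in the convex hull of the indicator vectors of these sets $T$.

Give each such $T$ a probability proportional to its coefficient in $G$. As $\omega$ varies, these laws form an exponential family. Their mean vectors fill the relative interior of the convex hull. So we can fix $\omega$ such that each vertex lies in $T$ with probability at most $1-\eta$.

\emph{Step 2: an induction.} This step adapts the barrier method of~\cite{BSS,MSS2}. For a set $J$ of vertices, form $F_J$ from $G$ as follows. For $i\in J$, apply $1+2\partial_i$. For $i\notin J$, apply $q\mapsto q|_{z_i=0}+t_i\,\partial_iq|_{z_i=0}$, with a new variable $t_i$. The second operation preserves stability. Indeed, it gives $t_i\,\partial_iq|_{z_i=0}$ if $q|_{z_i=0}$ vanishes identically. Otherwise $\partial_iq/q$ at $z_i=0$ has nonpositive imaginary part when the other variables are in the upper half-plane, while $-1/t_i$ has positive imaginary part.

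Put $x=\eta^2/4$. We claim that $F_J$ is positive on the orthant where $z_i\ge-x$ for $i\in J$ and $t_i\ge1$ for $i\notin J$. We also claim that, at the corner of this orthant,
\begin{equation}\label{eq:bar}
\partial_{t_i}\log F_J\le1-\eta\qquad(i\notin J).
\end{equation}
For $J=\emptyset$ this is Step 1.

Assume the claims for $J$, and fix $j\notin J$. Let $q(\zeta;w)$ be obtained by omitting the operation at $j$. Here $\zeta=z_j$, and $w$ collects the other variables, ranging over their orthant. Then $F_J=q(0;w)+t_jq'(0;w)$. By (F4), the bound \eqref{eq:bar} for $j$ holds at $t_j=1$ for all such $w$. Hence
\[
q(0;w)>0,\qquad \sigma:=q'(0;w)/q(0;w)\le1/\eta-1 .
\]
Write $q(\zeta;w)=q(0;w)\prod_{k=1}^M(1+\alpha_k\zeta)$, so that $\sigma=\sum_k\alpha_k$. The $\alpha_k$ are the roots of the stable polynomial $\zeta^Mq(-1/\zeta;w)$. By (F4) they are nonincreasing in $w$. They are nonnegative when $w\ge0$, since $q$ has nonnegative coefficients. So they are nonnegative on the whole orthant.

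Since $x\sigma<1$, the polynomial $F_{J\cup\{j\}}=q+2q'$ is positive for $\zeta\ge-x$. Its value at $\zeta=-x$, divided by the value of $F_J$ at $t_j=1$, is
\[
\varphi=\frac{1+2b}{1+\sigma}\prod_k(1-x\alpha_k),\quad
b=\sum_k\frac{\alpha_k}{1-x\alpha_k}\le\frac{\sigma}{1-x\sigma}.
\]
We have $x(1+\sigma)(1+4\sigma)\le1$, and therefore
\[
\frac2{1+2b}-x\ge\frac{2-x(1+4\sigma)}{1+2\sigma}\ge\frac1{1+\sigma}.
\]
It follows that
\[
\frac{\partial\log\varphi}{\partial\alpha_k}
=\frac{1}{1-x\alpha_k}\Big(\frac{2}{(1-x\alpha_k)(1+2b)}-x\Big)-\frac1{1+\sigma}
\]
is nonnegative. Thus $\varphi$ is nonincreasing in $w$. Consequently $\partial_{t_i}\log F_{J\cup\{j\}}\le\partial_{t_i}\log F_J$ at the corners, and the induction is complete.

\emph{Step 3: the partition.} Take $J$ to be all vertices. By homogeneity of $G$, the polynomial $\prod_i(1+\partial_i)G$ is positive at $z\one$ for all $z\ge-\eta^2/8=-\delta^2/9$. Define $\xi_i$ as in the proof of Theorem~\ref{thm:samp}, multiplied by $\sqrt{\omega_i}$. Then $G=\det(\sum_iz_iB_i)$. Apply (F3) to the vectors $B^{-1/2}\xi_i$. Some outcome has $X\succeq(\delta^2/9)B$, which is the claim.
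\end{proof}

The proof gives no bound on the ratios of the weights. It does show that they can all be taken equal to $1$ whenever the inclusion probabilities in Step 1, computed with $\omega=\one$, are at most $1-\eta$.

\section{Relations \& Extensions}\label{sec:rel}

\subsection{Relation to Sampling of Discrete-Time Signals}
Our constants do not depend on $N$, so they survive the passage to infinite lattices. For a measurable set $\Omega$ in the torus $\mathbb T^d$, let $W(\Omega)\subseteq\ell^2(\Z^d)$ be the sequences with spectrum in $\Omega$. Define $s$ and $\iota$ as before, with infima in place of minima.

\begin{corollary}\label{cor:torus}
Theorems~\ref{thm:main},~\ref{thm:samp} and~\ref{thm:int} hold for the spaces $W(\Omega)$ and subsets of $\Z^d$, with $K/N$ replaced by the normalized measure $|\Omega|$.
\end{corollary}

\begin{proof}
Approximate each $\Omega$ in measure by unions of grid cubes of side $1/n$. The corners of these cubes select a band of characters of $\Z_n^d$, and all such bands are homogeneous. Identify $\Z_n^d$ with a centered box in $\Z^d$, and extend the band projections by zero. They converge entrywise to the projection $P$ onto $W(\Omega)$. Since they and $P$ are orthogonal projections, the convergence is strong.

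Apply the finite theorem for each $n$, with constants that tend to the desired ones. Along a subsequence, the indicators of the chosen sets converge pointwise, so the coordinate projections $\Pi=\Psi^*\Psi$ converge strongly. The inequalities $P\Pi P\succeq cP$ and $\Pi P\Pi\succeq c\Pi$ pass to strong limits.
\end{proof}

In particular, if $|\Omega_1|<|\Omega_2|$, one set of integer frequencies gives both a frame of exponentials in $L^2(\Omega_1)$ and a Riesz sequence in $L^2(\Omega_2)$. The bounds depend only on the two measures.

For sets with boundary of measure zero, quasicrystals give simultaneous sampling and interpolation~\cite{MM}, with bounds that depend on the sets. For general measurable sets, frames~\cite{NOU,BV} and Riesz sequences~\cite{Ver} were constructed separately. We do not know of an earlier simultaneous result in this generality. The strict inequality cannot be dropped, because some bounded sets have no Riesz basis of exponentials~\cite{KNO}.

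\subsection{Relation to Paving}
Suppose that a projection has diagonal at most $a$. The solution of the Kadison--Singer problem~\cite{MSS2}, as sharpened in~\cite{BCMS} (see also~\cite{RS}), splits the vertices into two stable sampling sets when $a<1/4$. For $a=1/2$ there is no uniform bound~\cite{CFMT}.

For homogeneous bands, Theorem~\ref{thm:main} with $W_2=W_1^\perp$ covers the full range $a=K_1/N<1/2$. It gives
\[
s(S,W_1)^2,\ s(S^c,W_1)^2\ \ge\ \tfrac12-\sqrt{a(1-a)} .
\]

Similarly, the quantitative Feichtinger theorem of~\cite{BCMS} splits the integer exponentials on a set $\Omega$ of positive measure into $O(1/|\Omega|)$ Riesz sequences. Corollary~\ref{cor:torus} gives $\lfloor1/|\Omega|\rfloor+1$ of them, with explicit bounds. A Riesz sequence on $\Omega$ has upper density at most $|\Omega|$ by Landau's theorem~\cite{Lan}. So this number is optimal whenever $1/|\Omega|$ is not an integer.

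\subsection{Graph Downsampling \& Graph Filter Banks}
A critically sampled two-channel bank keeps the lowpass output on a set $S$ and the highpass output on its complement. We now show that every pair of complementary filters with a transition band has a stable choice of $S$.

\begin{theorem}\label{thm:fb}
Let $A$ be the Hermitian shift of a vertex-transitive graph, and let $h$ take values in $[0,1]$. Suppose that $1/4\le h\le3/4$ at no fewer than $\delta N>0$ eigenvalues of $A$, counted with multiplicity. There is a set $S$ for which the $N\times N$ analysis operator
\[
Tx=\big(\Psi_S\,h(A)x,\ \Psi_{S^c}(I-h(A))x\big)
\]
has all its singular values in $[\delta^2/90,\,1]$.
\end{theorem}

\begin{proof}
Put $Q=2h(A)-I$. Let $W_+$, $W_-$ and $W_0$ be its spectral subspaces for $Q>1/2$, $Q<-1/2$ and $|Q|\le1/2$. Apply Theorem~\ref{thm:main} to $W_1=W_+$ and $W_2=W_-^\perp$, with $\theta_1=\theta_2$. Since $\beta-\alpha\ge\sin^2\beta-\sin^2\alpha\ge\delta$, we obtain
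\[
s(S,W_+)^2\ge c,\qquad s(S^c,W_-)^2\ge c,
\]
where $c=\sin^2((\beta-\alpha)/2)$ lies in $[\delta^2/5,1/2]$.

Let $E$ be diagonal, equal to $1$ on $S$ and $-1$ elsewhere. For a unit vector $x=x_++x_0+x_-$, put $y=(E+Q)x$. Then $\|y\|=2\|Tx\|\le2$, and
\[
\Delta:=\|x\|^2-\|Qx\|^2\le2\|y\| .
\]
On $S$ we have $y=2x_++e$, where $e=(I+Q)x-2x_+$. Now $(1-u)^2\le1-u^2$ for $u\in(1/2,1]$, and $(1+u)^2\le3(1-u^2)$ for $u\in[-1,1/2]$. Hence $\|e\|^2\le3\Delta$, and
\[
4c\|x_+\|^2\le2\|\Psi_Sy\|^2+6\Delta .
\]
The same bound holds for $x_-$ and $S^c$. Also $\|x_0\|^2\le4\Delta/3$. Adding these estimates,
\[
1\le\frac{2\|y\|^2+12\Delta}{4c}+\frac{4\Delta}3\le\frac{9\|y\|}{c}.
\]
Therefore $\|Tx\|\ge c/18\ge\delta^2/90$.
\end{proof}

Perfect reconstruction is given by $T^{-1}$. The graph need not be bipartite, and the filters may be exactly $0$ and $1$ outside the transition band.

\section{Conclusions}\label{sec:con}
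On vertex-transitive graphs, an arbitrarily narrow transition band makes critical sampling stable, with bounds that do not deteriorate as the graph grows. This holds for interpolation and for two-channel filter banks. The related partition problems are solvable up to the thresholds set by dimension.

Three questions remain. For irregular graphs we needed vertex weights, and we have not determined whether they can be removed for orthogonal bands. Our proofs establish existence and give no polynomial-time construction. Finally, the case with no transition band, which is the conjecture of~\cite{GTZ}, is not settled here.

\end{document}
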